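\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Diameter growth under linear volume growth]{The diameter growth of noncompact $\mathrm{RCD}(0,N)$ spaces with linear volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}

\begin{abstract}
On a noncompact $\RCD(0,N)$ space with linear volume growth, the diameter $D(r)$ of the level set $b^{-1}(r)$ of a Busemann function is known to be $o(r)$. We determine its possible growth rates. Unless the space is a line or a half-line, $\log D(e^{s})$ is at bounded distance from a function with square integrable derivative, and for $N>2$ every such function occurs. In particular $D(r)\leq\exp(o(\sqrt{\log r}))$, and this bound is optimal already for Riemannian $3$-manifolds. We also show that a Dini condition on the volume growth makes the end asymptotic to a unique cylinder.
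\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Calabi \cite{Cal75} and Yau \cite{Yau76} says that the volume of a complete noncompact manifold with nonnegative Ricci curvature grows at least linearly. Sormani \cite{Sor98,Sor00} studied the extremal case by means of the Busemann function
$$b(x)=\lim_{t\to\infty}\bigl(t-d(x,\gamma(t))\bigr)$$
of a ray $\gamma$. She proved that linear volume growth makes the level sets of $b$ compact, and that their diameter
$$D(r):=\diam\bigl(b^{-1}(r)\bigr),$$
measured in the ambient distance, grows sublinearly.

Huang extended these results to noncompact $\RCD(0,N)$ spaces $(X,d,m)$, $1\leq N<\infty$, satisfying
\begin{align}\label{min-vol}
\limsup_{R\to\infty}\frac{m(B_{p}(R))}{R}<\infty .
\end{align}
Theorem 1.2 of \cite{H16} gives compactness and $\limsup D(r)/r\leq2$. Theorem 1.3 of \cite{H20} lowers the constant to $0$.

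\begin{thm}[Huang, \cite{H16,H20}]\label{huang}
On a noncompact $\RCD(0,N)$ space satisfying (\ref{min-vol}), the level sets of a Busemann function are compact, and $D(r)=o(r)$ as $r\to\infty$.
\end{thm}

Sublinear diameter growth is an ingredient in later work on these spaces, for instance \cite{NPZ24}. For manifolds with a uniform lower bound on the volume of unit balls, Zhu \cite{Zhu23} showed that $D$ is bounded. Without that assumption $D$ can grow logarithmically, by an example in \cite{Sor98}. To our knowledge, no general bound better than $o(r)$ was known, even for manifolds. The aim of this paper is to find exactly which growth rates occur.

On $(0,\infty)$ the measure $b_{*}m$ has a nondecreasing right-continuous density $A(r)$, the area of $b^{-1}(r)$, which tends to some $V\in(0,\infty)$ (see Section \ref{sec3.1}). Put
$$\delta(r):=1-\frac{A(r)}{V}.$$
Let $\mathcal{H}$ be the class of locally absolutely continuous $\psi:[0,\infty)\to\R$ with $\int_{0}^{\infty}\psi'(s)^{2}ds<\infty$. By the Cauchy--Schwarz inequality, $\psi(s)=o(\sqrt{s})$ for $\psi\in\mathcal{H}$. Our main result is the following.

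\begin{thm}\label{main}
Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space satisfying (\ref{min-vol}), not isometric to a line or a half-line, and let $b$ be the Busemann function of a ray. Then there is $r_{0}$ such that $D>0$ on $[r_{0},\infty)$ and the following hold.
\begin{enumerate}
\item There is $\psi\in\mathcal{H}$ such that
\begin{align}\label{rate}
\log D(r)=\psi(\log r)+O(1)\qquad\text{as }r\to\infty .
\end{align}
\item For $R\geq r\geq r_{0}$, with $C_{N}$ depending only on $N$,
$$\Bigl|\log\frac{D(R)}{D(r)}\Bigr|\leq C_{N}\Bigl(1+\sqrt{\delta(r/16)\log(R/r)}\Bigr).$$
\end{enumerate}
In particular,
\begin{align}\label{sqrtlog}
\lim_{r\to\infty}\frac{\log D(r)}{\sqrt{\log r}}=0 .
\end{align}
\end{thm}

Thus $D(r)=o(r^{\alpha})$ for every $\alpha>0$. If $X$ contains no line, the same upper bounds hold for geodesic spheres (Remark \ref{spheres}). The next theorem shows that (\ref{rate}) is the only restriction.

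\begin{thm}\label{converse}
Let $\psi\in\mathcal{H}$.
\begin{enumerate}
\item For every $N>2$ there are a noncompact $\RCD(0,N)$ space satisfying (\ref{min-vol}) and a ray in it for which (\ref{rate}) holds.
\item If $\inf\psi>-\infty$, there is such an example which is a smooth complete metric of positive Ricci curvature on $\R^{3}$, with its Riemannian volume. For every $n>3$ there is one which is an $n$-manifold with nonnegative Ricci curvature.
\end{enumerate}
\end{thm}

The condition $\inf\psi>-\infty$ is necessary for manifolds. As a special case of (2), $D(r)$ can be comparable to $\exp((\log r)^{\alpha})$ for any $\alpha\in(0,\frac12)$. Moreover, the convergence in (\ref{sqrtlog}) can be arbitrarily slow. See Remark \ref{sharp}.

Our last result concerns the shape of the end. Theorem 1.4 of \cite{H16} says that the end is exactly cylindrical under strongly minimal volume growth, a condition which forces $\delta(r)=0$ for large $r$. For the end to be asymptotically cylindrical, a logarithmic decay of $\delta$ is enough.

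\begin{thm}\label{cylinder}
Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space satisfying (\ref{min-vol}) and
\begin{align}\label{dini}
\sum_{k=0}^{\infty}\bigl(A(2^{k+1})-A(2^{k})\bigr)^{1/2}<\infty .
\end{align}
Then $D(r)=O(1)$, and there is a compact space $(Z,d_{Z},m_{Z})$ of mass $V$, either a point or an $\RCD(0,N-1)$ space, with the following property. Whenever $b(x_{i})\to\infty$, a subsequence of $(X,d,m,x_{i})$ converges in the pointed measured Gromov--Hausdorff sense, and every such limit is isomorphic to the product $\R\times Z$.

Condition (\ref{dini}) holds if $\delta(r)=O((\log r)^{-\beta})$ for some $\beta>1$.
\end{thm}

For $\beta=1$, boundedness of $D$ and uniqueness of the limit can each fail (Remark \ref{sharp}). Sormani observed that on manifolds a sufficiently fast convergence of $A$ gives a unique cylinder \cite[Remark 44]{Sor00}. Colding \cite{Col12} found Dini criteria for the uniqueness of tangent cones under Euclidean volume growth. Yan and Zhu \cite{YZ26} proved uniqueness for noncollapsed Ricci-flat manifolds with linear volume growth which have one smooth limit and carry a harmonic function asymptotic to $b$.

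The proof of Theorem \ref{main} follows an integral quantity along the end: the average over a slab near $b^{-1}(r)$ of a smoothed version of $m(B_{x}(\rho))/\rho$. It is bounded below when $\rho\gg D(r)$ and small when $\rho\ll D(r)$. The main estimate, Proposition \ref{variation}, says that from one dyadic range of $r$ to the next this average changes by at most a multiple of the square root of the increment of $A$, \emph{uniformly in $\rho$}. These increments are summable.

Several tools come from earlier work. Harmonic replacement, the integrated Bochner inequality and the integration of the Hessian along segments are due to Cheeger and Colding \cite{CC96}; we need a Hessian bound that is linear in the increment of $A$. The symmetrization in Lemma \ref{commutator} is in the spirit of the estimates of Bru\`e and Semola \cite{BS20} for Green functions along flows. Summation of Hessian energies over scales is central in \cite{CJN21}, and a subpower estimate for splitting maps at small scales appears in \cite{AS26}. Our examples deform a positively curved cross section slowly while preserving its measure, as in \cite{Sor98,CN13}. The proof uses infinitesimal Hilbertianity, so it does not cover the non-branching $\mathrm{MCP}(0,N)$ spaces also treated in \cite{H16}.

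\section{Preliminaries}

Throughout, $(X,d,m)$ is an $\RCD(0,N)$ space with $\supp m=X$. We write $B_{x}(\rho)$ for open balls and $d_{x}=d(x,\cdot)$. Constants $C_{N},c_{N}>0$ depend only on $N$ and may change from line to line.

\subsection{Volume comparison and limits}

The first lemma is the Calabi--Yau argument in scale invariant form; compare \cite[Proposition 2.8]{H16}.

\begin{lem}\label{CY}
If $d(z,z')=\ell>\rho>0$, then $m(B_{z}(\rho))\leq\frac{2N\rho}{\ell}m(B_{z}(3\ell))$. If $X$ is noncompact, then
\begin{align}\label{CY2}
\frac{m(B_{z}(\rho))}{\rho}\leq 6N\,\frac{m(B_{z}(R))}{R}\qquad\text{for }z\in X,\ 0<\rho\leq R .
\end{align}
\end{lem}

\begin{proof}
The ball $B_{z}(\rho)$ lies in $B_{z'}(\ell+\rho)\setminus B_{z'}(\ell-\rho)$. By the Bishop--Gromov inequality, this annulus carries at most the fraction $1-(\frac{\ell-\rho}{\ell+\rho})^{N}\leq 2N\rho/\ell$ of the measure of $B_{z'}(\ell+\rho)\subset B_{z}(3\ell)$. Taking $\ell=R/3$ gives (\ref{CY2}) for $\rho<R/3$. For $\rho\geq R/3$ it is trivial.
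\end{proof}

We use three known facts about pointed spaces.

\emph{Compactness} (see \cite{GMS15}). A sequence of pointed $\RCD(0,N)$ spaces, whose unit balls at the base points have masses bounded away from $0$ and $\infty$, subconverges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space.

\emph{Splitting} (\cite{Gig13}). An $\RCD(0,N)$ space containing a line is isomorphic to a product $\R\times Z$ in which the line is $t\mapsto(t,z_{0})$. Here $Z$ is a point or an $\RCD(0,N-1)$ space.

\emph{Reconstruction} (Gromov; see \cite[Section 3.2.1]{GMS15}). A pointed space $(X,d,m,x_{1})$ is determined up to isomorphism by the numbers
$$\int\Phi\bigl((d(x_{i},x_{j}))_{1\leq i<j\leq\nu}\bigr)\,dm(x_{2})\cdots dm(x_{\nu}),$$
where $\nu\geq2$ and $\Phi$ is continuous with compact support.

\subsection{Harmonic functions}

We use the calculus of \cite{Gig15,Gig18}. The class $\mathrm{Test}(X)$ consists of the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}(X)$. It is contained in $H^{2,2}(X)$. For $U$ open, $W_{0}^{1,2}(U)$ is the closure in $W^{1,2}(X)$ of the Lipschitz functions with compact support in $U$.

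If $X$ is noncompact, $U$ is bounded and $f$ is Lipschitz, there is a harmonic function $u$ on $U$ with $u-f\in W^{1,2}_{0}(U)$ and $\inf_{U}f\leq u\leq\sup_{U}f$ (see \cite{BB11}). Harmonic functions are locally Lipschitz, and by \cite{J14}
\begin{align}\label{grad}
|\nabla u|\leq\frac{C_{N}}{\rho}\sup_{U}|u|\quad\text{a.e. on }B_{x}(\rho/2),\qquad\text{if }B_{x}(\rho)\subset U .
\end{align}
Multiplication by a good cut-off function \cite{MN19} shows that $u$ agrees with an element of $\mathrm{Test}(X)$ near any compact subset of $U$. Hence the results of \cite{Sav14} and \cite[Section 3.3]{Gig18} apply locally. They give $|\nabla u|^{2}\in W^{1,2}_{loc}(U)$, the bound $\bigl|\nabla|\nabla u|^{2}\bigr|\leq2|\Hess u||\nabla u|$, and the Bochner inequality
\begin{align}\label{bochner}
2\int\chi\,|\Hess u|^{2}dm\leq-\int\ip{\chi}{|\nabla u|^{2}}\,dm
\end{align}
for Lipschitz $\chi\geq0$ with compact support in $U$.

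\subsection{Optimal transport}

By \cite{GRS16}, a $W_{2}$-optimal plan whose first marginal is absolutely continuous is induced by a map. Moreover, for each $x$ and $m$-a.e. $y$ there is a unique constant speed geodesic $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$, and the measure contraction property holds:
\begin{align}\label{mcp}
\bigl(y\mapsto\gamma_{xy}(t)\bigr)_{*}m\leq t^{-N}m,\qquad 0<t\leq1 .
\end{align}

We also use the differentiation formulas of Gigli and Tamanini \cite[Theorems 1.1 and 1.2]{GT21}. Let $\pi$ be an optimal geodesic test plan with bounded support, let $e_{t}$ be the evaluation maps, and let $f\in H^{2,2}(X)$. Then $t\mapsto f\circ e_{t}$ belongs to $C^{2}([0,1],L^{2}(\pi))$. Its first and second derivatives are $\ip{f}{\phi_{t}}\circ e_{t}$ and $\Hess f(\nabla\phi_{t},\nabla\phi_{t})\circ e_{t}$. Here $\phi_{t}$ is any function such that, for some $s\neq t$, $(t-s)\phi_{t}$ is a Kantorovich potential from $(e_{t})_{*}\pi$ to $(e_{s})_{*}\pi$.

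\begin{lem}\label{segment}
For $f\in\mathrm{Test}(X)$ there is a bounded Borel function $Q$ on $X\times X$ with $Q(x,y)=-Q(y,x)$ such that, for all $x\in X$ and $\rho>0$,
$$\int_{B_{x}(\rho)}\bigl|\ip{f}{d_{x}}(y)-Q(x,y)\bigr|\,dm(y)\leq3^{N}\rho\int_{B_{x}(\rho)}|\Hess f|\,dm .$$
\end{lem}

\begin{proof}
Since $X$ is proper, the pairs $x\neq y$ joined by a unique geodesic form a Borel set, on which $\gamma_{xy}$ depends continuously on $(x,y)$. On this set put
$$Q(x,y)=\frac{3}{d(x,y)}\bigl[f(\gamma_{xy}(2/3))-f(\gamma_{xy}(1/3))\bigr],$$
and put $Q=0$ elsewhere. Then $Q$ is antisymmetric and $|Q|\leq\mathrm{Lip}(f)$.

Fix $x$, and distribute $y$ according to the normalized restriction of $m$ to $B_{x}(\rho)$. By (\ref{mcp}), the curves $\gamma_{xy}|_{[1/3,1]}$ form, after an affine change of time, an optimal geodesic test plan. In the original time we may take $\phi_{t}=d_{x}^{2}/(2t)$. So $F(t):=f(\gamma_{x\,\cdot}(t))$ is a $C^{2}$ curve in $L^{2}(B_{x}(\rho))$ for $t\in[\frac13,1]$, with
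$$F'(1)=d_{x}\ip{f}{d_{x}},\qquad|F''(t)|\leq d_{x}^{2}\,|\Hess f|(\gamma_{x\,\cdot}(t)).$$
Since $d_{x}Q(x,\cdot)$ is the mean of $F'$ over $[\frac13,\frac23]$, for a.e. $y\in B_{x}(\rho)$ we get
$$\bigl|\ip{f}{d_{x}}(y)-Q(x,y)\bigr|\leq\rho\int_{1/3}^{1}|\Hess f|(\gamma_{xy}(t))\,dt .$$
Integrate in $y$ and use (\ref{mcp}).
\end{proof}

\section{Busemann function and harmonic replacement}\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, $X$ is noncompact and satisfies (\ref{min-vol}), $b$ is the Busemann function of a ray $\gamma$, and $p=\gamma(0)$. For an interval $I$ we write $\Omega_{I}=b^{-1}(I)$.

\subsection{General properties of Busemann functions}\label{sec3.1}

The function $b$ is $1$-Lipschitz and $b(\gamma(t))=t$. From every point there is a ray, called a Busemann ray, along which $b$ increases with unit speed \cite[Lemma 3.1]{H16}. Following these rays up to the level $r\geq0$, we see that
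\begin{align}\label{slab}
\diam\Omega_{[s,r]}\leq D(r)+2(r-s).
\end{align}
By Theorem \ref{huang}, these slabs are compact.

We have $|\nabla b|=1$ a.e., and the distributional Laplacian of $b$ is a nonnegative Radon measure $\mu$ (\cite[Proposition 5.19]{Gig15}; see also \cite[Section 5.2]{H16}). Therefore
\begin{align}\label{push}
\int\varphi(b)\,d\mu=-\int\varphi'(b)\,dm\qquad\text{for }\varphi\in C_{c}^{\infty}((0,\infty)).
\end{align}
This says that on $(0,\infty)$ we have $b_{*}m=A(r)dr$, with $A$ nondecreasing and $dA=b_{*}\mu$. For large $R$, (\ref{slab}) gives $RA(R)\leq m(\Omega_{[R,2R]})\leq m(B_{p}(5R))$. So $V=\lim_{r\to\infty}A(r)$ is finite. It is positive because $m$ has full support.

\emph{Until the end of Section \ref{sec5} we normalize $m$ so that $V=1$.} Then $\mu(\{b>r\})=\delta(r)$, and
\begin{align}\label{upper}
m(\Omega_{I})\leq|I|\ \text{ for }I\subset(0,\infty),\qquad m(B_{x}(\rho))\leq2\rho\ \text{ if }b(x)\geq\rho .
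\end{align}
If $U$ is bounded and open and $f\in W_{0}^{1,2}(U)$ is bounded, then
\begin{align}\label{pairing}
\Bigl|\int\ip{b}{f}\,dm\Bigr|\leq\|f\|_{\infty}\,\mu(U).
\end{align}
For Lipschitz $f$ with compact support in $U$ this follows from the definition of $\mu$. In general, approximate $f$ by such functions, truncated at $\pm\|f\|_{\infty}$.

For integers $k\geq0$ define
$$I_{k}=[2^{k},2^{k+1}),\qquad U_{k}=\Omega_{(2^{k-3},2^{k+3})},\qquad\varepsilon_{k}=\mu(U_{k})\leq1 .$$
For $r\geq1$ define
$$a(r)=\sqrt{\varepsilon_{k}}\ \text{ if }r\in I_{k},\qquad\sigma(r)=\int_{1}^{r}a(t)\frac{dt}{t}.$$
Each point lies in at most six of the sets $U_{k}$. Hence, for $r\in I_{i}$,
\begin{align}\label{energy}
\int_{r}^{\infty}a(t)^{2}\frac{dt}{t}\leq\sum_{k\geq i}\varepsilon_{k}\leq6\,\delta(r/16).
\end{align}
Finally, slab averages are denoted by
$$[f]_{I}=\frac{1}{|I|}\int_{\Omega_{I}}f\,dm .$$

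\subsection{Harmonic replacement on a dyadic slab}\label{sec3.2}

Fix $k$ and write $L=2^{k}$, $U=U_{k}$, $\varepsilon=\varepsilon_{k}$ and $W=\Omega_{[L/2,5L]}$. Let $u$ be the harmonic function on $U$ with $v:=u-b\in W_{0}^{1,2}(U)$. Then $L/8\leq u\leq8L$. By (\ref{grad}), $|\nabla u|\leq C_{N}$ on $\Omega_{[L/4,7L]}$.

\begin{lem}\label{hessian}
We have
$$\int_{U}|\nabla v|^{2}dm\leq8L\varepsilon,\qquad\int_{W}|\Hess u|^{2}dm\leq\frac{C_{N}\varepsilon}{L},\qquad\int_{W}|\Hess u|\,dm\leq C_{N}\sqrt{\varepsilon}.$$
\end{lem}

\begin{proof}
Since $u$ is harmonic, $\int|\nabla v|^{2}dm=-\int\ip{b}{v}dm$. As $|v|\leq8L$, the first bound follows from (\ref{pairing}).

Choose $\varphi\in C_{c}^{\infty}((L/4,7L))$ with $\varphi\geq0$, $\varphi=1$ on $[L/2,5L]$ and $L|\varphi'|+L^{2}|\varphi''|\leq C$. Put $w=|\nabla u|^{2}-1$. By (\ref{bochner}) with $\chi=\varphi(b)$,
$$2\int_{W}|\Hess u|^{2}dm\leq-\int\ip{b}{(\varphi'(b)w)}\,dm+\int\varphi''(b)\,w\,dm .$$
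The first term on the right is at most $C_{N}\varepsilon/L$, by (\ref{pairing}). In the second we substitute
$$w=|\nabla v|^{2}+2\ip{u}{b}-2 .$$
The contribution of $|\nabla v|^{2}$ is at most $C\varepsilon/L$, by the first bound. The contribution of $2\ip{u}{b}$ is $2\int\ip{u}{(\varphi'(b))}dm=0$. By (\ref{push}), the contribution of $-2$ is $2\int\varphi'(b)d\mu\leq C\varepsilon/L$. This proves the second bound. The third follows from the Cauchy--Schwarz inequality, since $m(W)\leq5L$.
\end{proof}

For intervals $I,J\subset[3L/4,4L]$ of positive length, put
$$g_{IJ}=\zeta\circ b,\qquad\zeta(t)=\int_{0}^{t}\Bigl(\frac{1_{I}}{|I|}-\frac{1_{J}}{|J|}\Bigr)ds .$$
This function is Lipschitz, is supported in $\Omega_{[3L/4,4L]}$, and satisfies $|g_{IJ}|\leq1$ however short the intervals are.

\begin{lem}\label{thin}
For every interval $I\subset[3L/4,4L]$ of positive length, $[\,|\nabla v|^{2}]_{I}\leq C_{N}\sqrt{\varepsilon}$.
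\end{lem}

\begin{proof}
Let $J=I_{k}$, $g=g_{IJ}$ and $f=1+|\nabla u|^{2}$. We have $|\nabla v|^{2}=f-2\ip{u}{b}$ and $\int\ip{u}{g}dm=0$. Therefore
\begin{align*}
[\,|\nabla v|^{2}]_{I}-[\,|\nabla v|^{2}]_{J}&=\int f\ip{g}{b}\,dm\\
&=\int\ip{(gf)}{b}\,dm-\int g\ip{f}{b}\,dm\\
&\leq C_{N}\varepsilon+C_{N}\int_{W}|\Hess u|\,dm,
\end{align*}
where we used (\ref{pairing}). By Lemma \ref{hessian}, the right side is at most $C_{N}\sqrt{\varepsilon}$ and $[\,|\nabla v|^{2}]_{J}\leq8\varepsilon$.
\end{proof}

\subsection{Averages of distance kernels}

\begin{defn}
A kernel is a $C^{1}$ function $K$ of the variables $t_{ij}=t_{ji}$, $1\leq i<j\leq\nu$, with compact support in $\{\max|t_{ij}|<1\}$. Here $\nu\geq2$. For $\rho>0$ put
$$\theta_{K,\rho}(x_{1})=\rho^{1-\nu}\int K\bigl((d(x_{i},x_{j})/\rho)_{i<j}\bigr)\,dm(x_{2})\cdots dm(x_{\nu}),$$
$$\Theta_{K}(\rho,r)=[\theta_{K,\rho}]_{[r-\rho/8,\,r]} .$$
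\end{defn}

Only $\nu=2$ is needed for Theorem \ref{main}. In this subsection $C$ depends only on $N$ and $K$. By (\ref{upper}), $|\theta_{K,\rho}|\leq C$ on $\{b\geq\rho\}$.

\begin{lem}\label{commutator}
In the notation of Section \ref{sec3.2}, let $0<\rho\leq L/8$. Let $g$ be Lipschitz, with $|g|\leq1$ and $\supp g\subset\Omega_{[3L/4,4L]}$. Then
$$\Bigl|\int\theta_{K,\rho}\ip{g}{u}\,dm\Bigr|\leq C\sqrt{\varepsilon}.$$
\end{lem}

\begin{proof}
Let $Q$ be given by Lemma \ref{segment} for a test function equal to $u$ near $W$. On $X^{\nu}$ define
$$\Phi=\rho^{1-\nu}K,\qquad\Phi_{ij}=\Phi_{ji}=\rho^{-\nu}\frac{\partial K}{\partial t_{ij}},$$
both evaluated at the mutual distances divided by $\rho$.

Fix $i$ and all variables except $x_{i}$. The function $x_{i}\mapsto g(x_{1})\Phi$ is Lipschitz with compact support in $U$. Testing the harmonicity of $u$ against it and using the chain rule, we get
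$$\int\Bigl(1_{\{i=1\}}\Phi\ip{g}{u}(x_{1})+\sum_{j\neq i}g(x_{1})\Phi_{ij}\ip{u}{d_{x_{j}}}(x_{i})\Bigr)dm(x_{i})=0 .$$
Now $|\Phi_{ij}|\leq C\rho^{-\nu}$, and $\Phi_{ij}=0$ unless $x_{i}\in B_{x_{j}}(\rho)$. So Lemma \ref{segment} yields
\begin{align}\label{onevar}
&\Bigl|\int\Bigl(1_{\{i=1\}}\Phi\ip{g}{u}(x_{1})+\sum_{j\neq i}g(x_{1})\Phi_{ij}Q(x_{j},x_{i})\Bigr)dm(x_{i})\Bigr|\\
&\qquad\leq C\rho^{1-\nu}\,1_{E_{i}}\sum_{j\neq i}\int_{B_{x_{j}}(\rho)}|\Hess u|\,dm .\nonumber
\end{align}
Here $E_{i}$ is the set of tuples $(x_{l})_{l\neq i}$ whose entries are at distance less than $\rho$ from each other and from $\supp g$. Outside $E_{i}$ the left side vanishes. On $E_{i}$ the balls $B_{x_{j}}(\rho)$ lie in $W$.

For each $z\in W$ and $j\neq i$, the tuples in $E_{i}$ with $d(z,x_{j})<\rho$ have measure at most $(2\rho)^{\nu-1}$, by (\ref{upper}). Integrating (\ref{onevar}) in the remaining variables, we obtain
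$$\Bigl|1_{\{i=1\}}\int\theta_{K,\rho}\ip{g}{u}\,dm+\sum_{j\neq i}\int_{X^{\nu}}g(x_{1})\Phi_{ij}Q(x_{j},x_{i})\,dm^{\otimes\nu}\Bigr|\leq C\int_{W}|\Hess u|\,dm .$$
Sum over $i$. The terms containing $Q$ cancel in pairs, because $\Phi_{ij}=\Phi_{ji}$ and $Q$ is antisymmetric. Lemma \ref{hessian} finishes the proof.
\end{proof}

\begin{prop}\label{variation}
For every kernel $K$ there is $C=C(N,K)$ such that
$$|\Theta_{K}(\rho,R)-\Theta_{K}(\rho,r)|\leq C\bigl(\delta(r/16)^{1/4}+\sigma(R)-\sigma(r)\bigr)$$
whenever $R\geq r\geq1$ and $0<\rho\leq r/16$.
\end{prop}

\begin{proof}
Let $r\in I_{i}$, $R\in I_{j}$ and $\theta=\theta_{K,\rho}$. Fix $k\geq i$ and use the notation of Section \ref{sec3.2}; note that $\rho\leq L/8$. Let $I,J\subset[3L/4,4L]$ be intervals of positive length. Lemma \ref{commutator} with $g=g_{IJ}$ gives
$$\bigl|[\theta\ip{b}{u}]_{I}-[\theta\ip{b}{u}]_{J}\bigr|\leq C\sqrt{\varepsilon_{k}} .$$
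Since $|1-\ip{b}{u}|\leq|\nabla v|$ and $[1]_{I},[1]_{J}\leq1$, it follows that
$$\bigl|[\theta]_{I}-[\theta]_{J}\bigr|\leq C\Bigl(\sqrt{\varepsilon_{k}}+[\,|\nabla v|^{2}]_{I}^{1/2}+[\,|\nabla v|^{2}]_{J}^{1/2}\Bigr).$$
For the intervals $I_{k}$ and $I_{k+1}$ we bound the last terms by Lemma \ref{hessian}. For an arbitrary interval $I$ we use Lemma \ref{thin}. This gives
$$\bigl|[\theta]_{I_{k+1}}-[\theta]_{I_{k}}\bigr|\leq C\varepsilon_{k}^{1/2},\qquad\bigl|[\theta]_{I}-[\theta]_{I_{k}}\bigr|\leq C\varepsilon_{k}^{1/4}.$$
Apply the first inequality for $i\leq k<j$. Apply the second for $k=i$, $I=[r-\rho/8,r]$, and for $k=j$, $I=[R-\rho/8,R]$. We find
$$|\Theta_{K}(\rho,R)-\Theta_{K}(\rho,r)|\leq C\Bigl(\varepsilon_{i}^{1/4}+\varepsilon_{j}^{1/4}+\sum_{i<k<j}\varepsilon_{k}^{1/2}\Bigr).$$
The sum is at most $(\sigma(R)-\sigma(r))/\log2$, and $\varepsilon_{i},\varepsilon_{j}\leq\delta(r/16)$.
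\end{proof}

\section{Diameter growth under minimal volume growth}

We first describe the space at scales no smaller than the diameter of a level set.

\begin{lem}\label{limit}
Let $r_{i}\to\infty$ and $\rho_{i}>0$ satisfy $\rho_{i}/r_{i}\to0$ and $\sup_{i}D(r_{i})/\rho_{i}<\infty$. Then a subsequence of $(X,d/\rho_{i},m/\rho_{i},\gamma(r_{i}))$ converges to a product $(\R\times Z,(0,z_{0}))$, where $Z$ is a point or a compact $\RCD(0,N-1)$ space and $m_{Z}(Z)=1$. The functions $(b-r_{i})/\rho_{i}$ converge locally uniformly to the coordinate $t$ of $\R$.
\end{lem}

\begin{proof}
The slabs $S_{i}=\Omega_{[r_{i}-\rho_{i},r_{i}]}$ contain the base points. After rescaling, their diameters are bounded by (\ref{slab}) and their masses tend to $1$. Together with (\ref{upper}) and the Bishop--Gromov inequality, this bounds the masses of the rescaled unit balls at $\gamma(r_{i})$ from above and below. So a subsequence converges.

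Since $r_{i}/\rho_{i}\to\infty$, the ray $\gamma$ subconverges to a line, and the limit splits along it as $\R\times Z$. The functions $(b-r_{i})/\rho_{i}$ subconverge to a $1$-Lipschitz function $b_{\infty}$ with $b_{\infty}(s,z_{0})=s$. Letting $s\to\pm\infty$ in
$$|b_{\infty}(t,z)-s|\leq\sqrt{(t-s)^{2}+d_{Z}(z,z_{0})^{2}}$$
gives $b_{\infty}(t,z)=t$.

The $S_{i}$ are uniformly bounded and $\{-1,0\}\times Z$ is negligible. Hence the masses of $S_{i}$ converge to the mass of $[-1,0]\times Z$, that is, $m_{Z}(Z)=1$. By (\ref{CY2}), finite mass forces $Z$ to be compact.
\end{proof}

For the rest of this section fix $\eta\in C_{c}^{1}((-1,1))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[0,\frac12]$. It is a kernel with $\nu=2$. We write $\Theta=\Theta_{\eta}$.

\begin{lem}\label{detect}
Let $\lambda=(2040N^{2})^{-1}$. For all sufficiently large $r$ and all $\rho\in(0,r/16]$:
\begin{enumerate}
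\item if $\rho\geq4D(r)$, then $\Theta(\rho,r)\geq\frac{1}{10}$;
\item if $\rho\leq\lambda D(r)$, then $\Theta(\rho,r)\leq\frac{1}{20}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=[r-\rho/8,r]$. In case (1), $\diam\Omega_{I}\leq\rho/2$ by (\ref{slab}). So $\theta_{\eta,\rho}\geq m(\Omega_{I})/\rho$ on $\Omega_{I}$, and $\Theta(\rho,r)\geq A(r/2)^{2}/8$. This exceeds $\frac1{10}$ for large $r$.

For (2), we claim that for all large $r$ with $D(r)>0$,
\begin{align}\label{smallball}
m\bigl(B_{x}(\lambda D(r))\bigr)\leq17N\lambda^{2}D(r)\qquad\text{for all }x\in\Omega_{[r-D(r),r]} .
\end{align}
Suppose this fails for some $r_{i}\to\infty$ and points $x_{i}$. By Theorem \ref{huang}, Lemma \ref{limit} applies with $\rho_{i}=D(r_{i})$. By (\ref{slab}) we may assume $x_{i}\to(t,z)\in\R\times Z$. Pairs of points realizing the diameter of $b^{-1}(r_{i})$ subconverge to two points of $\{0\}\times Z$ at distance $1$. So some $z'\in Z$ has $d_{Z}(z,z')\geq\frac12$, and Lemma \ref{CY}, applied in $Z$, gives $m_{Z}(B_{z}(2\lambda))\leq8N\lambda$. The closed ball of radius $\lambda$ about $(t,z)$ therefore has mass at most $16N\lambda^{2}$. By the choice of $x_{i}$ it has mass at least $17N\lambda^{2}$. This contradiction proves (\ref{smallball}).

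If $\rho\leq\lambda D(r)$ and $x\in\Omega_{I}$, then (\ref{CY2}) and (\ref{smallball}) give
$$\theta_{\eta,\rho}(x)\leq\frac{m(B_{x}(\rho))}{\rho}\leq102N^{2}\lambda=\frac1{20}.$$
Since $[1]_{I}\leq1$, (2) follows.
\end{proof}

\begin{prop}\label{key}
There is $r_{0}\geq1$ such that either $D=0$ on $[r_{0},\infty)$, or $D>0$ on $[r_{0},\infty)$ and
\begin{align}\label{keyineq}
\Bigl|\log\frac{D(R)}{D(r)}\Bigr|\leq C_{N}\bigl(1+\sigma(R)-\sigma(r)\bigr)\qquad\text{for }R\geq r\geq r_{0}.
\end{align}
In the first case $(X,d)$ is a line or a half-line.
\end{prop}

\begin{proof}
Choose $r_{0}$ so that Lemma \ref{detect} applies and $4D(r)<r/16$ for all $r\geq r_{0}$. By Proposition \ref{variation}, after enlarging $r_{0}$, there is $c_{N}>0$ with the following property: if $R\geq r\geq r_{0}$ and $\sigma(R)-\sigma(r)\leq c_{N}$, then
$$|\Theta(\rho,R)-\Theta(\rho,r)|<\tfrac1{20}\qquad\text{for all }\rho\in(0,r/16].$$
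For such $r$ and $R$, let $D_{-}$ and $D_{+}$ be the smaller and the larger of $D(r)$ and $D(R)$. If $4D_{-}<\lambda D_{+}$, we can pick $\rho$ with $4D_{-}<\rho<\min\{\lambda D_{+},r/16\}$. By Lemma \ref{detect}, one of $\Theta(\rho,r)$, $\Theta(\rho,R)$ is then at least $\frac1{10}$ and the other is at most $\frac1{20}$. This is impossible, so
$$D_{+}\leq4\lambda^{-1}D_{-}.$$
Any interval $[r,R]\subset[r_{0},\infty)$ can be cut into at most $1+(\sigma(R)-\sigma(r))/c_{N}$ intervals on each of which $\sigma$ increases by at most $c_{N}$. This proves the dichotomy and (\ref{keyineq}).

Suppose $D=0$ on $[r_{0},\infty)$. We argue as in \cite[Section 5.4]{H16}. We have $\{b\geq r_{0}\}=\gamma([r_{0},\infty))$. Following a Busemann ray, we get $d(x,\gamma(t))=t-b(x)$ for $t\geq\max\{r_{0},b(x)\}$. If $x_{1}\neq x_{2}$ and $b(x_{1})=b(x_{2})$, every point of $\Omega_{[r_{0},r_{0}+1]}$ is therefore equidistant from $x_{1}$ and $x_{2}$. Then the product coupling of the normalized measure on this slab with the uniform measure on $\{x_{1},x_{2}\}$ is optimal. It is not induced by a map, which is a contradiction.

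So $b$ is injective. If $b(x)<b(y)$, a Busemann ray from $x$ must then pass through $y$. Hence $b$ is an isometry onto a closed unbounded interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the hypothesis on $X$, (\ref{keyineq}) holds. The Cauchy--Schwarz inequality and (\ref{energy}) give
$$\sigma(R)-\sigma(r)\leq\sqrt{6\,\delta(r/16)\log(R/r)},$$
which proves (2).

If $\sigma$ is bounded, (1) holds with $\psi=0$. Otherwise choose $r_{l}>r_{0}$ with $\sigma(r_{l})=\sigma(r_{0})+l$ for $l=1,2,\dots$. Let $F$ be the piecewise affine interpolation of the values $F(\sigma(r_{l}))=\log D(r_{l})$, $l\geq0$, extended by a constant to the left of $\sigma(r_{0})$. By (\ref{keyineq}), $F$ is $C_{N}$-Lipschitz and $|\log D(r)-F(\sigma(r))|\leq C_{N}$ for $r\geq r_{0}$. The function $\psi(s)=F(\sigma(e^{s}))$ is Lipschitz and $|\psi'(s)|\leq C_{N}a(e^{s})$ a.e. By (\ref{energy}), $\psi\in\mathcal{H}$. This proves (1), and (\ref{sqrtlog}) follows from $\psi(s)=o(\sqrt{s})$.
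\end{proof}

\begin{rem}\label{spheres}
If $X$ in Theorem \ref{main} contains no line, then $\diam\partial B_{p}(r)\leq C_{N}D(r)$ for large $r$. Indeed, $b$ is bounded below, since Busemann rays from points with $b\to-\infty$ would cross the compact set $b^{-1}(0)$ and subconverge to a line. So the sublevel sets of $b$ are compact. If $d(p,x)=r$ is large, then $s=b(x)$ is large and $s\leq r\leq s+D(s)\leq2s$. Hence $d(x,\gamma(r))\leq2D(s)\leq C_{N}D(r)$ by Theorem \ref{main}(2).
\end{rem}

\section{Minimal volume growth with a Dini condition}\label{sec5}

\begin{proof}[Proof of Theorem \ref{cylinder}]
Since $\varepsilon_{k}\leq A(2^{k+3})-A(2^{k-3})$, condition (\ref{dini}) makes $\sigma$ bounded. By Proposition \ref{key}, $D(r)=O(1)$. By Proposition \ref{variation}, $\lim_{r\to\infty}\Theta_{K}(\rho,r)$ exists for every kernel $K$ and every $\rho>0$.

Let $r_{i}=b(x_{i})\to\infty$. The distances $d(x_{i},\gamma(r_{i}))$ are bounded, so we may use $\gamma(r_{i})$ as base points. Lemma \ref{limit} with $\rho_{i}=1$ gives a subsequential limit $\R\times Z$ with $m_{Z}(Z)=1$. It remains to show that any two such limits $\R\times Z$ and $\R\times Z'$ are isomorphic.

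Define a continuous function $f_{K,\rho}$ on the disjoint union $Z\sqcup Z'$ by $f_{K,\rho}(z)=\theta_{K,\rho}(0,z)$, computed in the corresponding cylinder. Along the convergence, the functions $\theta_{K,\rho}$ and $b-r_{i}$ converge locally uniformly, and the slabs $\Omega_{[r_{i}-\rho/8,r_{i}]}$ have bounded diameter. On a cylinder $\theta_{K,\rho}$ does not depend on $t$. Hence
\begin{align}\label{moments}
\int_{Z}f_{K,\rho}\,dm_{Z}=\lim_{r\to\infty}\Theta_{K}(\rho,r)=\int_{Z'}f_{K,\rho}\,dm_{Z'} .
\end{align}

Let $\mathcal{A}$ be the linear span of $1$ and all the $f_{K,\rho}$. It is an algebra. Indeed, a product $\theta_{K,\rho}\theta_{K',\rho'}$ is an integral over two tuples that share the point $x_{1}$. The distances between the two tuples are at most $\rho+\rho'$ wherever the integrand is nonzero. So a cut-off in those distances can be inserted, and the product has the form $\theta_{K'',\rho''}$. By (\ref{moments}), each element of $\mathcal{A}$ has the same integral over $Z$ and over $Z'$.

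Suppose that every $z\in Z$ is separated from every $z'\in Z'$ by some element of $\mathcal{A}$. By compactness, there are $f_{1},\dots,f_{l}\in\mathcal{A}$ such that $(f_{1},\dots,f_{l})$ maps $Z$ and $Z'$ to disjoint compact sets. By the Weierstrass theorem, the indicator function of $Z$ is then a uniform limit of elements of $\mathcal{A}$. This gives $m_{Z}(Z)=0$, which is false.

So there are $z\in Z$ and $z'\in Z'$ with $f_{K,\rho}(z)=f_{K,\rho}(z')$ for all $K$ and $\rho$. Every continuous compactly supported function is a uniform limit of functions $K(\cdot/\rho)$, with $\rho$ fixed and large. By the reconstruction theorem, $(\R\times Z,(0,z))$ and $(\R\times Z',(0,z'))$ are isomorphic.

Finally, suppose $\delta(r)=O((\log r)^{-\beta})$ with $\beta>1$. By the Cauchy--Schwarz inequality, the terms of (\ref{dini}) with $2^{l}\leq k<2^{l+1}$ have sum at most
$$\bigl(2^{l}\delta(2^{2^{l}})\bigr)^{1/2}=O\bigl(2^{-l(\beta-1)/2}\bigr).$$
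So (\ref{dini}) holds.
\end{proof}

\section{Spaces with prescribed diameter growth}

In this section we prove Theorem \ref{converse}. Constants $C,c>0$ may depend on $\psi$ and $N$, but not on the small parameter $\epsilon$.

\subsection{The radial functions}

Fix $\psi\in\mathcal{H}$ and a constant $M>0$, to be specified in each example. Changing $\psi$ by a bounded function does not affect (\ref{rate}). By such a change we arrange that:
\begin{itemize}
\item $\psi$ is smooth on $\R$ and vanishes on $(-\infty,1]$;
\item $\psi'$ and $\psi''$ are bounded, and $\int\psi'^{2}\leq\frac{1}{4M}$;
\item $\psi\geq0$, if the original function was bounded below.
\end{itemize}
To do this, first add a constant if $\psi$ is bounded below and takes negative values. Next extend $\psi$ by a constant to the left and convolve with a fixed nonnegative mollifier. The change in $\psi$ and the new derivatives are bounded by multiples of $\|\psi'\|_{L^{2}}$. Finally multiply by $\chi(s/S)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The integral of the squared derivative becomes at most
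$$2\int_{S}^{\infty}\psi'^{2}+\frac{C}{S^{2}}\int_{S}^{2S}\psi^{2},$$
which tends to $0$ as $S\to\infty$ because $\psi(s)=o(\sqrt{s})$. If $\psi$ is already smooth and nonnegative with $\psi',\psi''$ bounded, only the last step is needed, and $\psi$ is unchanged near infinity.

Put $E(r)=e^{\psi(\log r)}$, with $E=1$ for all $r\leq e$, and put $\kappa=E'/E$. For $r\geq1$,
\begin{align}\label{E}
|\kappa|\leq\frac{C}{r},\quad|\kappa'|\leq\frac{C}{r^{2}},\quad E\leq Cr^{1/4},\quad E(r')\geq cE(r)\ \text{ for }r'\in[r/2,2r].
\end{align}
Let $G=M\kappa^{2}+\frac14e^{-r}$. Then $\int_{0}^{\infty}rG\,dr\leq\frac12$. Define
$$h(r)=1-\int_{r}^{\infty}(t-r)G(t)\,dt .$$
For $r>0$ we have
\begin{align}\label{h}
\tfrac12\leq h<1,\qquad0<h'\leq\frac{1}{2r},\qquad-\frac{h''}{h}>M\kappa^{2},
\end{align}
\begin{align}\label{tail}
1-h(r)\leq M\int_{\log r}^{\infty}\psi'^{2}+e^{-r}.
\end{align}

\subsection{Weighted surfaces}

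Let $N>2$, $\alpha=(N-2)/4$ and $M=(1+4\alpha+\alpha^{-1})/\alpha$. Put $f=\epsilon E$, and consider
$$X=[0,\infty)\times[0,1],\qquad g=dr^{2}+f(r)^{2}dx^{2},\qquad m=h(r)^{\alpha}e^{-\alpha x^{2}/2}\,dr\,dx .$$
The same formula defines a complete metric $g$ on $\R^{2}$. Truncating the coordinates strictly shortens any curve which has its endpoints in $X$ and leaves $X$. So $X$ is geodesically convex.

Write $m=e^{\Psi}\mathrm{vol}_{g}$, where $\Psi=\log(h^{\alpha}/f)-\alpha x^{2}/2$. To show that $X$ is $\RCD(0,N)$, it suffices to check that
$$\Ric_{N}=\Ric-\Hess\Psi-\frac{d\Psi\otimes d\Psi}{N-2}\geq0\qquad\text{on }X.$$
Indeed, the proof that $\Ric_{N}\geq0$ implies $\mathrm{CD}(0,N)$ \cite{LV09,St06} uses this bound only along the transport geodesics, which stay in $X$. The Sobolev space of $X$ is Hilbert because $g$ is Riemannian.

Put $H=\alpha h'/h$. For $\xi=\xi_{1}\partial_{r}+\xi_{2}f^{-1}\partial_{x}$, using $\Ric=-(\kappa'+\kappa^{2})g$, we compute
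\begin{align*}
\Ric_{N}(\xi,\xi)={}&(-H'-\kappa^{2})\xi_{1}^{2}+\Bigl(\frac{\alpha}{f^{2}}-\kappa'-\kappa H\Bigr)\xi_{2}^{2}-\frac{2\alpha\kappa x}{f}\xi_{1}\xi_{2}\\
&-\frac{1}{4\alpha}\Bigl((H-\kappa)\xi_{1}-\frac{\alpha x}{f}\xi_{2}\Bigr)^{2}\\
\geq{}&\Bigl(-H'-\frac{H^{2}}{\alpha}-\bigl(1+4\alpha+\alpha^{-1}\bigr)\kappa^{2}\Bigr)\xi_{1}^{2}+\Bigl(\frac{\alpha}{4f^{2}}-\kappa'-\kappa H\Bigr)\xi_{2}^{2}.
\end{align*}
Since $-H'-H^{2}/\alpha=-\alpha h''/h$, the first coefficient is positive by (\ref{h}). The term $\kappa'+\kappa H$ vanishes for $r\leq e$ and is at most $Cr^{-2}$. By (\ref{E}), the second coefficient is positive if $\epsilon$ is small.

\subsection{Smooth metrics on $\R^{3}$}

Now assume $\psi\geq0$ and take $M=17$. On the unit sphere $S^{2}$ use the height $x\in[-1,1]$ and the longitude $\omega$. Put
$$z=1-x^{2},\qquad T=E(r)^{2}-1\geq0,\qquad P=1+Tz,\qquad\phi=\frac{z}{P},$$
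$$g_{T}=\frac{dx^{2}}{\phi}+\phi\,d\omega^{2}=g_{S^{2}}+T\,dx^{2}-\frac{T}{P}(z\,d\omega)^{2}.$$
The forms $dx$ and $z\,d\omega$ are smooth on $S^{2}$ and vanish at the poles. So $g_{T}$ is a smooth family of metrics, all with area form $dx\,d\omega$. Moreover
\begin{align}\label{gT}
E^{2}dx^{2}\leq g_{T}\leq E^{2}g_{S^{2}}.
\end{align}

For small $\epsilon$, the graphs of $\sin r$ and $\epsilon h(r)$ cross exactly once in $(0,1)$, and $\sin r$ has the larger slope there. Rounding off this concave corner gives a smooth function $w$ with $w=\sin r$ near $0$, $w=\epsilon h$ on $[1,\infty)$, and $w''<0$ on $(0,\infty)$. Then
$$g=dr^{2}+w(r)^{2}g_{T(r)}$$
is a smooth complete metric on $\R^{3}$. For $r\leq1$ it is rotationally symmetric. It has positive sectional curvature there, since it is round near the origin, and $w''<0$ and $0<w'<1$ for $r>0$.

Let $r\geq1$, and let $e_{1},e_{2}$ be the unit vectors along $\partial_{x},\partial_{\omega}$. The level sets of $r$ have principal curvatures $w'/w\pm q$, where
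$$q=-\frac{\partial_{r}\phi}{2\phi}=\kappa Y,\qquad Y=\frac{E^{2}z}{P}\in[0,1],\qquad\partial_{r}q=\kappa'Y+2\kappa^{2}Y(1-Y).$$
Their Gauss curvature is
$$\mathcal{K}=-\frac{\partial_{x}^{2}\phi}{2w^{2}}=\frac{P+4Tx^{2}}{w^{2}P^{3}}\geq\max\Bigl\{\frac{1}{\epsilon^{2}E^{4}},\ \frac{x^{2}E^{2}}{w^{2}P^{3}}\Bigr\}.$$
The Riccati, Gauss and Codazzi equations give
\begin{align*}
\Ric(\partial_{r},\partial_{r})&=-2\frac{w''}{w}-2q^{2}>32\kappa^{2},\\
\Ric(e_{i},e_{i})&=\mathcal{K}-\frac{w''}{w}-\Bigl(\frac{w'}{w}\Bigr)^{2}+(-1)^{i}\Bigl(\partial_{r}q+2q\frac{w'}{w}\Bigr)\geq\mathcal{K}-\frac{C}{r^{2}},\\
\Ric(\partial_{r},e_{1})^{2}&=\frac{(\partial_{r}\partial_{x}\phi)^{2}}{4w^{2}\phi}=\frac{16\kappa^{2}x^{2}zE^{4}}{w^{2}P^{5}}\leq16\kappa^{2}\mathcal{K}.
\end{align*}
The other mixed components vanish, by the symmetry $\omega\mapsto-\omega$. By (\ref{E}), if $\epsilon$ is small then $Cr^{-2}\leq\mathcal{K}/2$ for all $r\geq1$. In that case $\Ric(e_{i},e_{i})\geq\mathcal{K}/2$ and
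$$\Ric(\partial_{r},\partial_{r})\Ric(e_{1},e_{1})>\Ric(\partial_{r},e_{1})^{2}.$$
All these expressions extend continuously to the poles and satisfy the same inequalities there. Hence $\Ric>0$.

\subsection{Level sets and conclusion}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix a small $\epsilon$. In both constructions $m(\{r\leq R\})\leq CR$ and $r$ is $1$-Lipschitz, so (\ref{min-vol}) holds.

Let $\gamma(t)=(t,y_{0})$ be a radial ray. We claim that $b=r$. Clearly $d((r,y),\gamma(t))\geq t-r$. For large $t$, join $(r,y)$ radially to $(t/2,y)$. Then move at constant speed from $y$ to $y_{0}$ in the cross section while the radius increases from $t/2$ to $t$. By (\ref{E}) and (\ref{gT}), this path has length at most
$$\frac t2-r+\sqrt{\frac{t^{2}}{4}+Ct^{1/2}}=t-r+o(1).$$
This proves the claim.

Moving inside a level set gives $D(r)\leq C\epsilon E(r)$, which is less than $r/2$ for large $r$. Take two points of $b^{-1}(r)$ at which $x$ has its two extreme values. A minimizing geodesic between them stays in $\Omega_{[r/2,2r]}$. There $g\geq c\epsilon^{2}E(r)^{2}dx^{2}$, by (\ref{E}), (\ref{h}) and (\ref{gT}). So $D(r)\geq c\epsilon E(r)$, and (\ref{rate}) holds.

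For $n>3$, take the product of $(\R^{3},g)$ with a flat $(n-3)$-torus. The Busemann function is still $r$, and $D^{2}$ increases by a constant. Since $E\geq1$, (\ref{rate}) is preserved.
\end{proof}

\begin{rem}\label{sharp}
(i) On an $n$-manifold with $n\geq2$, (\ref{slab}) and Bishop's inequality give
$$A(r/2)D(r)\leq\mathrm{vol}\bigl(\Omega_{[r-D(r),r]}\bigr)\leq C_{n}D(r)^{n}$$
for large $r$. So $D$ is bounded away from $0$ at infinity, and $\inf\psi>-\infty$ is necessary in Theorem \ref{converse}(2).

(ii) Let $\tau(r)$ be any positive function tending to $0$. Choose $s_{l}$ with $s_{l+1}\geq2s_{l}$, $\tau(e^{s_{l}})\leq2^{-l}$ and $2^{-l}\sqrt{s_{l}}\to\infty$. Let $\psi(0)=0$, with $\psi'=2^{2-l}s_{l}^{-1/2}$ on $(s_{l}/2,s_{l})$ and $\psi'=0$ elsewhere. Then $\psi\in\mathcal{H}$ and $\psi(s_{l})\geq2^{1-l}\sqrt{s_{l}}$. The corresponding metric on $\R^{3}$ has $D(r)\geq\exp(\tau(r)\sqrt{\log r})$ at $r=e^{s_{l}}$ for all large $l$. So no rate can be added to (\ref{sqrtlog}).

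(iii) Take $\psi(s)=\log(1+s)$ or $\psi(s)=1+\sin\log(1+s)$. The corresponding metrics on $\R^{3}$ have $\delta(r)=1-h(r)^{2}=O(1/\log r)$, by (\ref{tail}). In the first case $D$ is unbounded. In the second case $D$ is bounded, but all the cylinders $\R\times(S^{2},\epsilon^{2}g_{T})$ with $0\leq T\leq e^{4}-1$ occur as limits. Only the one with $T=0$ has constant scalar curvature. So the condition $\beta>1$ in Theorem \ref{cylinder} is sharp.
\end{rem}

\end{document}
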